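\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Generalized hive polytopes and their lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homogenized hive matrix of size $r$ has no unimodular triangulation for any $r\ge 7$.
This disproves a conjecture of De Loera and McAllister, who verified it for $r\le 6$.
The proof starts from a subdivision by lattice hyperplanes, and contracts the inequalities attached to one of its cells to a system with a single, half-integral solution.
It is also shown that every rational polytope is equivalent to a generalized hive polytope.
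Hence these polytopes admit no saturation factor independent of $r$, and it is NP-complete to decide whether they contain a lattice point.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system of rhombus inequalities, taken with arbitrary integer right-hand sides.
A hive of size $r$ is a triangular array of real numbers with side length $r$, such that in each unit rhombus the sum at the acute vertices is at most the sum at the obtuse vertices.
Knutson and Tao derived the saturation of Littlewood--Richardson coefficients from the following statement (see also \cite{buch}):

\begin{theorem}\label{thm:KT} (\cite{knutson-tao})
If a hive has integer entries on the boundary, then there is an integer hive with the same boundary.
\end{theorem}

De Loera and McAllister proposed an explanation that involves only the coefficient matrix of the system.
They added slack variables to obtain the \emph{homogenized hive matrix} $M_r$, and called the sets of non-negative solutions of $M_rx=b$, with $b$ integral, \emph{generalized hive polytopes}.
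The definitions are recalled in Section~\ref{sec:prel}.

\begin{conjecture}\label{conj:DM} (\cite[Conjecture 4.5]{deloera-mcallister})
The matrix $M_r$ has a unimodular triangulation for every $r$.
\end{conjecture}

The conjecture implies that every non-empty generalized hive polytope has a lattice point, so it would contain Theorem~\ref{thm:KT} as a special case.
It was checked by computer for $r\le 6$ in \cite{deloera-mcallister}, and it appears among the motivating problems of the memoir \cite[Section 1.2.1]{haase-etal}.
To our knowledge no case with $r\ge 7$ has been decided.
We decide all of them.
In Theorem~\ref{thm:main} we give, for each $r\ge 7$, a generalized hive polytope of size $r$ whose only point is not integral.
Thus $M_r$ has no unimodular triangulation, and not even a unimodular cover.
Combined with the computation just quoted, which we do not repeat, this shows that the assertion of Conjecture~\ref{conj:DM} holds exactly for $r\le 6$.

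For large $r$ the failure is much stronger.
By Theorem~\ref{thm:universal}, every rational polytope is equivalent to a generalized hive polytope.
It follows that one may have to dilate by a factor $2^{(1/2-o(1))\sqrt r}$ before a lattice point appears, that the existence of a lattice point is NP-complete, and that the toric ideal of $M_r$ needs generators of degree at least $2^{(1/2-o(1))\sqrt r}$ (see Corollaries~\ref{cor:factor}, \ref{cor:NP} and \ref{cor:toric}).

The approach has parallels in the work of Domokos and Jo\'o \cite{domokos-joo} on flow polytopes, which builds on \cite{haase-paffenholz}.
They cut a polytope into cells along lattice hyperplanes, and reduce each cell to a small system by removing and contracting arrows.
They also use that a suitable right-hand side makes any chosen inequality redundant, so that one large quiver realizes the polytopes of many smaller ones.
A generalized hive polytope is the intersection of three flow polytopes with an orthant (Proposition~\ref{prop:flow}), and both devices have analogues for it.
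The cells of a flow polytope are always lattice polytopes. Here one of the cells gives a counterexample.

The closest earlier results concern non-integral vertices.
Hive polytopes can have such vertices \cite{buch}, and the vertices of Gelfand--Tsetlin polytopes have unbounded denominators \cite{deloera-mcallister:GT}.
Those polytopes still contain lattice points.
The patterns in Section~\ref{sec:universal} are tilings in the sense of \cite{deloera-mcallister:GT}; what we add is a way of forcing the equalities of the tiling on the whole polytope.
The model for Theorem~\ref{thm:universal} is the universality theorem of De Loera and Onn \cite{deloera-onn} for three-way transportation polytopes.

Finally we recall why lattice points of hive polytopes have attracted attention.
They are counted by the Littlewood--Richardson coefficients, and Theorem~\ref{thm:KT} is a main step in the solution of Horn's problem on eigenvalues of sums of Hermitian matrices \cite{knutson-tao}.
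It also allows one to decide the positivity of these coefficients in polynomial time \cite{deloera-mcallister}, \cite{mulmuley-etal}.
Moreover, the number of lattice points in the dilates of a hive polytope is a polynomial in the dilation factor \cite{derksen-weyman}, \cite{rassart}.
Our results show that these properties depend on the right-hand sides of the rhombus inequalities, and not only on their coefficients.

\section{Preliminaries on hives and flow polytopes}\label{sec:prel}

\subsection{Hives.}
For an integer $r\ge 2$ set
\[V_r=\{(i,j)\in\mathbb{Z}^2\mid i\ge 0,\ j\ge 0,\ i+j\le r\}.\]
The \emph{boundary} $\partial V_r$ consists of the points with $i=0$, $j=0$ or $i+j=r$.
We picture $V_r$ as an equilateral triangle whose $j$th row from the bottom consists of the points $(i,j)$.
For $i,j\ge 0$ with $i+j\le r-2$ define three linear forms on $\mathbb{R}^{V_r}$:
\begin{align*}
\alpha_{i,j}(h)&=h(i,j)+h(i+1,j+1)-h(i+1,j)-h(i,j+1),\\
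\beta_{i,j}(h)&=h(i+2,j)+h(i,j+1)-h(i+1,j)-h(i+1,j+1),\\
\gamma_{i,j}(h)&=h(i,j+2)+h(i+1,j)-h(i,j+1)-h(i+1,j+1).
\end{align*}
Each of them is the sum over the acute vertices of a unit rhombus minus the sum over its obtuse vertices.
We call these forms \emph{rhombi}, and write $\mathcal{R}_r$ for the set of all of them.
So $h$ is a hive if $\rho(h)\le 0$ for all $\rho\in\mathcal{R}_r$.

\begin{definition}\label{def:ghive}
For $g\in\mathbb{Z}^{\partial V_r}$ and $c\in\mathbb{Z}^{\mathcal{R}_r}$ the \emph{generalized hive polytope} $H(g,c)$ of size $r$ is
\[H(g,c)=\{h\in\mathbb{R}^{V_r}\mid h\ge 0,\ h|_{\partial V_r}=g,\ \rho(h)\le c(\rho)\text{ for all }\rho\in\mathcal{R}_r\}.\]
\end{definition}

Note that $H(kg,kc)=kH(g,c)$ for every positive integer $k$.

\subsection{The homogenized hive matrix.}
Let $B$ be the matrix of the restriction $h\mapsto h|_{\partial V_r}$, and let $R$ be the matrix whose rows are the rhombi. Then
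\[M_r=\begin{pmatrix} B&0\\ R&I\end{pmatrix},\]
where $I$ is an identity matrix.
The non-negative solutions of $M_rx=(g,c)$ are the vectors $x=(h,c-Rh)$ with $h\in H(g,c)$, and $x$ is integral if and only if $h$ is.
One may equally record the boundary by a corner entry and the differences of consecutive entries.
This changes the columns of $M_r$ by an isomorphism of the lattices they generate, so it affects nothing below.

A \emph{unimodular cover} of an integer matrix is a family of sets of columns, each of which is a basis of the lattice generated by all the columns, such that the cones spanned by these sets cover the cone spanned by all the columns.
It is a \emph{unimodular triangulation} if in addition any two of these cones meet in a common face.
The next observation is from \cite[Section 4.1]{deloera-mcallister}; we include its short proof.

\begin{lemma}\label{lemma:cover}
If $M_r$ has a unimodular cover, then every non-empty generalized hive polytope of size $r$ contains a lattice point.
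\end{lemma}

\begin{proof}
The columns indexed by $\partial V_r$, together with the slack columns, form a basis of $\mathbb{Z}^{\partial V_r}\times\mathbb{Z}^{\mathcal{R}_r}$.
So $(g,c)$ always lies in the lattice generated by the columns.
If $H(g,c)\neq\emptyset$, then $(g,c)$ also lies in their cone, hence in the cone of a member of the cover.
Its coordinates in that basis are non-negative integers.
\end{proof}

\subsection{Equivalence.}
We call two rational polytopes \emph{equivalent} if there are mutually inverse bijections between them that are restrictions of affine maps with integer coefficients.
Multiplying the constant terms of these maps by a positive integer $k$, we see that the $k$th dilates are equivalent as well.
In particular, they have the same number of lattice points.

\subsection{Flow polytopes.}
A \emph{flow polytope} is the set of non-negative functions on the arrows of an acyclic quiver that have a prescribed integer net inflow at each vertex.
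It is a lattice polytope, because incidence matrices of quivers are totally unimodular \cite[Chapter 19]{schrijver}.
The change of coordinates below is well known, see for example \cite{pak-vallejo}.

\begin{proposition}\label{prop:flow}
For any $g$ and $c$, the set of all $h\in\mathbb{R}^{V_r}$ with $h|_{\partial V_r}=g$ and $\alpha_{i,j}(h)\le c(\alpha_{i,j})$ for all $i,j$ is equivalent to a flow polytope.
The same holds for the families $\beta$ and $\gamma$.
\end{proposition}

\begin{proof}
For $(i,j)\in V_r$ we have
\[h(i,j)-h(i,0)-h(0,j)+h(0,0)=\sum_{i'<i,\ j'<j}\alpha_{i',j'}(h).\]
So once $h$ is fixed on the sides $i=0$ and $j=0$, the slacks $c(\alpha_{i,j})-\alpha_{i,j}(h)$ are free integral coordinates.
Take the quiver with vertices $0,\dots,r-1$ and one arrow $u\to v$ for each $u<v$, and put the slack of $\alpha_{i,j}$ on the arrow $i\to r-1-j$.
Fixing $h(i,r-i)$ then amounts to fixing the total flow from $\{0,\dots,i-1\}$ to $\{i,\dots,r-1\}$.
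Doing so for $1\le i\le r-1$ is the same as fixing the net inflow at each vertex.
The rotations of the triangle permute the three families of rhombi.
\end{proof}

\section{A hyperplane subdivision}\label{sec:cells}

Fix the boundary values, and subdivide the space of arrays by the hyperplanes $\rho=k$, where $\rho\in\mathcal{R}_r$ and $k\in\mathbb{Z}$.
This is the common refinement of the subdivisions used in \cite[Section 3]{domokos-joo} for the three flow polytopes of Proposition~\ref{prop:flow}.
A cell is described by an upper and a lower bound on each rhombus, whereas Definition~\ref{def:ghive} allows upper bounds only.
So we retain only the upper bounds.

\begin{definition}
Let $h\in\mathbb{R}^{V_r}$ be non-negative, with integer boundary values.
The \emph{envelope} of $h$ is
\[E(h)=H(h|_{\partial V_r},c),\qquad\text{where } c(\rho)=\lceil\rho(h)\rceil\text{ for all }\rho\in\mathcal{R}_r.\]
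\end{definition}

The envelope depends only on the open cell that contains $h$.

\begin{lemma}\label{lemma:envelope}
The polytope $E(h)$ is the smallest generalized hive polytope containing $h$.
Consequently, all non-empty generalized hive polytopes of size $r$ contain a lattice point if and only if all envelopes do.
\end{lemma}

\begin{proof}
Clearly $h\in E(h)$.
If $h\in H(g,c')$, then $g=h|_{\partial V_r}$, and $\lceil\rho(h)\rceil\le c'(\rho)$ because $c'(\rho)$ is an integer.
Hence $E(h)\subseteq H(g,c')$.
\end{proof}

Next to a line of known entries the rhombi come in opposite pairs.
Such a pair identifies two unknowns, which gives us a contraction step.

\begin{lemma}\label{lemma:contraction}
Suppose that $h\ge 0$ vanishes on $\partial V_r$, and let $f\in E(h)$.
Let $u,v\in V_r$ satisfy $h(u)=h(v)$.
Then $f(u)=f(v)$ in each of the following cases:
\begin{itemize}
\item[(i)] $u=(i,1)$ and $v=(i+1,1)$;
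\item[(ii)] $u=(1,j)$ and $v=(1,j+1)$;
\item[(iii)] $u=(i+1,j)$ and $v=(i,j+1)$, where $i+j\le r-2$, and both $h$ and $f$ vanish at all points with coordinate sum $i+j+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the pair of rhombi $(\alpha_{i,0},\beta_{i,0})$ in case (i), the pair $(\alpha_{0,j},\gamma_{0,j})$ in case (ii), and the pair $(\beta_{i,j},\gamma_{i,j})$ in case (iii).
In each case $f$ and $h$ vanish at all vertices of the two rhombi other than $u$ and $v$.
The values of the two forms on $f$ are $f(v)-f(u)$ and $f(u)-f(v)$.
Both forms vanish on $h$, so both values are at most $0$.
\end{proof}

\section{A half-integral cell}\label{sec:counterexample}

Let $r\ge 7$, and set
\[T=\{(1,3),(1,4),(1,5),(2,4),(3,3),(4,2),(5,1),(4,1),(3,1)\}.\]
Define $\eta\in\mathbb{R}^{V_r}$ to be $1/2$ on $T\cup\{(3,2)\}$, and $0$ elsewhere.
For $r=7$ the array $2\eta$ is shown below on the left, with the point $(0,0)$ in the lower left corner.
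On the right we show the names used for the entries in the proof of Proposition~\ref{prop:point}.
\[
\begin{array}{c}
0\\
0\quad 0\\
0\quad 1\quad 0\\
0\quad 1\quad 1\quad 0\\
0\quad 1\quad 0\quad 1\quad 0\\
0\quad 0\quad 0\quad 1\quad 1\quad 0\\
0\quad 0\quad 0\quad 1\quad 1\quad 1\quad 0\\
0\quad 0\quad 0\quad 0\quad 0\quad 0\quad 0\quad 0
\end{array}
\qquad\qquad
\begin{array}{c}
0\\
0\quad 0\\
0\quad t\quad 0\\
0\quad t\quad t\quad 0\\
0\quad t\quad y\quad t\quad 0\\
0\quad {*}\quad z\quad x\quad t\quad 0\\
0\quad {*}\quad {*}\quad t\quad t\quad t\quad 0\\
0\quad 0\quad 0\quad 0\quad 0\quad 0\quad 0\quad 0
\end{array}
\]

\begin{proposition}\label{prop:point}
For every $r\ge 7$ we have $E(\eta)=\{\eta\}$.
\end{proposition}

\begin{proof}
Let $f\in E(\eta)$. Then $f$ vanishes on $\partial V_r$.

We show first that $f$ vanishes at all points with coordinate sum $s\ge 7$, as $\eta$ does.
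This holds for $s=r$.
If $7\le s<r$ and it holds for $s+1$, then by Lemma~\ref{lemma:contraction} (iii), $f$ is constant on the points with coordinate sum $s$.
The boundary point $(s,0)$ is among them, so the constant is $0$.

Next we contract $T$.
By Lemma~\ref{lemma:contraction} (ii), $f$ is constant on $(1,3)$, $(1,4)$, $(1,5)$.
By part (iii), it is constant on $(1,5)$, $(2,4)$, $(3,3)$, $(4,2)$, $(5,1)$.
By part (i), it is constant on $(5,1)$, $(4,1)$, $(3,1)$.
So $f$ takes a single value $t$ on $T$.

Set $x=f(3,2)$, $y=f(2,3)$ and $z=f(2,2)$.
The four rhombi
\begin{equation}\label{eq:corner}
\begin{aligned}
\alpha_{0,0}(f)&=f(1,1), & \alpha_{1,0}(f)&=f(2,1)-f(1,1),\\
\alpha_{0,1}(f)&=f(1,2)-f(1,1), & \alpha_{1,1}(f)&=f(1,1)+z-f(2,1)-f(1,2)
\end{aligned}
\end{equation}
vanish on $\eta$, so their values on $f$ are at most $0$. The sum of these values is $z$.
Furthermore,
\[\beta_{1,2}(\eta)=1,\qquad \gamma_{2,1}(\eta)=0,\qquad \alpha_{2,2}(\eta)=0,\qquad \alpha_{2,3}(\eta)=-1.\]
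Recalling that $f(3,4)=0$, we obtain five inequalities:
\begin{align}
z&\le 0,\label{eq:1}\\
\beta_{1,2}(f)=x-y-z+t&\le 1,\label{eq:2}\\
\gamma_{2,1}(f)=-x+y-z+t&\le 0,\label{eq:3}\\
\alpha_{2,2}(f)=-x-y+z+t&\le 0,\label{eq:4}\\
\alpha_{2,3}(f)=y-2t&\le -1.\label{eq:5}
\end{align}
Adding them with the weights $2,2,1,1,2$ gives $0\le 0$.
Therefore all five are equalities.
Thus $z=0$, and the sum of \eqref{eq:2} and \eqref{eq:3} gives $t=1/2$.
Now \eqref{eq:5} gives $y=0$, and \eqref{eq:2} gives $x=1/2$.

Since $z=0$, all four values in \eqref{eq:corner} are zero.
Hence $f(1,1)=f(2,1)=f(1,2)=0$.
We have now determined $f$ at all fifteen points with $i,j\ge 1$ and $i+j\le 6$, and $f=\eta$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $r\ge 7$ there is a non-empty generalized hive polytope of size $r$ without lattice points.
The matrix $M_r$ has no unimodular cover, and in particular no unimodular triangulation.
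So Conjecture~\ref{conj:DM} is false.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:point}, the polytope $E(\eta)$ consists of one point, which is not integral.
Apply Lemma~\ref{lemma:cover}.
\end{proof}

\begin{remark}\label{remark:robust}
(i) Write $E(\eta)=H(0,c)$.
For every odd $k\ge 1$ the vector $(0,kc)$ lies in the cone and in the lattice generated by the columns of $M_r$, but not in the semigroup that they generate.
So this semigroup has infinitely many holes.

(ii) The proofs of Lemma~\ref{lemma:contraction} and Proposition~\ref{prop:point} do not use the condition $f\ge 0$.
The example therefore remains valid if that condition is dropped from Definition~\ref{def:ghive}.

(iii) The right-hand sides $c(\rho)$ belong to $\{-1,0,1\}$.
Every rhombus takes the value $1$ on the non-negative integer array $i^2+ij+j^2$.
Translating by this array and using (ii), we get an example with right-hand sides in $\{0,1,2\}$.
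Thus Theorem~\ref{thm:KT} fails already when each rhombus inequality is relaxed by at most $2$.
\end{remark}

\section{Realization of arbitrary rational polytopes}\label{sec:universal}

In this section we choose the right-hand side so large on most rhombi that their inequalities become redundant.
The remaining inequalities will bound every difference of neighbouring entries in a row from above, and the boundary values will force all these bounds to be attained.
We write $\mathbf{1}=(1,\dots,1)$, and compare vectors coordinatewise.

\begin{proposition}\label{prop:blocks}
Let $q\ge 2$, let $w_1,\dots,w_q\in\mathbb{Z}^n$ satisfy
\[\mathbf{1}=w_1\le w_2\le\dots\le w_{q-1}=w_q,\]
and let $b_1,\dots,b_q$ be integers with $b_1\ge 0$. Set
\[\Pi=\{y\in\mathbb{R}^n\mid y\ge 0,\ w_j\cdot y=b_j\text{ for }1\le j\le q\}.\]
Assume that every $y\ge 0$ with $w_1\cdot y=b_1$ and $w_j\cdot y\ge b_j$ for all $j$ belongs to $\Pi$.
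Let $N$ be the sum of the coordinates of $w_q$.
Then for every $r\ge N+q$ there is a generalized hive polytope of size $r$ that is equivalent to $\Pi$.
Under the equivalence, $y_1$ corresponds to the entry $h(1,1)$.
\end{proposition}

\begin{proof}
For $h\in\mathbb{R}^{V_r}$ and $1\le p\le r-j$ write $d(p,j)=h(p,j)-h(p-1,j)$.
For $1\le p\le r-j-1$ we have
\begin{equation}\label{eq:differences}
\alpha_{p-1,j}(h)=d(p,j+1)-d(p,j),\qquad \beta_{p-1,j}(h)=d(p+1,j)-d(p,j+1).
\end{equation}
Split $\{1,\dots,N\}$ into consecutive intervals $J_1,\dots,J_n$ with $|J_l|=w_q(l)$.
Let $p_l$ be the first element of $J_l$, and let $J_l(j)$ consist of its first $w_j(l)$ elements.
Thus
\[\{p_l\}=J_l(1)\subseteq J_l(2)\subseteq\dots\subseteq J_l(q-1)=J_l(q)=J_l.\]
Put $J(j)=J_1(j)\cup\dots\cup J_n(j)$.
For $y\in\mathbb{R}^n$, $1\le j\le q$ and $1\le p\le r-j$, set
\[d^y(p,j)=\begin{cases} y_l&\text{if }p\in J_l(j),\\ 0&\text{if }p\notin J(j).\end{cases}\]
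Define $h^y(i,j)=\sum_{p=1}^i d^y(p,j)$ for $1\le j\le q$, and let $h^y$ vanish on all other rows.
As $r-j\ge N$ for $j\le q$, we have
\begin{equation}\label{eq:rowsum}
h^y(r-j,j)=w_j\cdot y\qquad(1\le j\le q).
\end{equation}

Let $g(r-j,j)=b_j$ for $1\le j\le q$, and let $g$ vanish on the rest of the boundary.
Let $c(\rho)=0$ for the rhombi that, by \eqref{eq:differences}, express the following inequalities:
\begin{itemize}
\item[(A)] $d(p+1,0)\le d(p,1)$ for all $p$, and $d(p,1)\le d(p,0)$ for $p\notin J(1)$;
\item[(B)] $d(p,j+1)\le d(p,j)$, whenever $1\le j<q$ and either $p\in J(j)$ or $p\notin J(j+1)$;
\item[(C)] $d(p+1,j)\le d(p,j+1)$, whenever $1\le j<q$ and $p,p+1\in J_l(j)$ for some $l$.
\end{itemize}
Also let $c(\gamma_{i,j})=0$ for $j>q$.
For every other rhombus let $c(\rho)=2Nb_1$.
We claim that
\begin{equation}\label{eq:claim}
H(g,c)=\{h^y\mid y\in\Pi\}.
\end{equation}

Let $y\in\Pi$.
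Then $h^y$ has boundary values $g$ by \eqref{eq:rowsum}.
It satisfies (A) because $y\ge 0$, and it satisfies (B) and (C) with equality.
We have $\gamma_{i,j}(h^y)=0$ for $j>q$.
Finally, $0\le y_l\le b_1$ for all $l$, so $0\le h^y\le Nb_1$, and no rhombus exceeds $2Nb_1$ on $h^y$.
Hence $h^y\in H(g,c)$.

Conversely, let $h\in H(g,c)$, and set $y_l=d(p_l,1)$.
The bottom row of $h$ is zero, so (A) shows that $y\ge 0$, and that $d(p,1)=0$ for $p\notin J(1)$.
Summing over the first row gives $w_1\cdot y=b_1$.
We show next that
\begin{equation}\label{eq:bound}
d(p,j)\le d^y(p,j)\qquad(1\le j\le q,\ 1\le p\le r-j).
\end{equation}
If $p\notin J(j)$, then $p\notin J(j')$ for all $j'\le j$, and (B) gives $d(p,j)\le d(p,1)=0$.
For $p\in J_l(j)$ we use induction on $p$, for all $j$ at once.
If $p=p_l$, then (B) gives $d(p,j)\le d(p,1)=y_l$.
If $p>p_l$, let $j_0$ be the least index with $p\in J_l(j_0)$.
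Then $j_0\le j$, and $j_0<q$ because $J_l(q-1)=J_l(q)$.
By (B), by (C), and by the induction hypothesis for $p-1\in J_l(j_0+1)$, we get
\[d(p,j)\le d(p,j_0)\le d(p-1,j_0+1)\le y_l.\]
This proves \eqref{eq:bound}.

Summing \eqref{eq:bound} over row $j$ gives $b_j\le w_j\cdot y$ for $1\le j\le q$.
By our assumption $y\in\Pi$, so these are all equalities.
Then equality holds throughout \eqref{eq:bound}, and $h$ agrees with $h^y$ on the rows $j\le q$.
The rows $j>q$ vanish by downward induction on $j$.
Indeed, their boundary entries are zero, and for an interior point $(i,j)$ the inequality $\gamma_{i-1,j}(h)\le 0$ gives
\[0\le h(i,j)\le h(i-1,j+1)+h(i,j+1)-h(i-1,j+2)=0.\]
Thus $h=h^y$, and \eqref{eq:claim} is proved.

The maps $y\mapsto h^y$ and $h\mapsto(d(p_l,1))_{l=1}^n$ are linear with integer coefficients, and they are mutually inverse on $\Pi$ and $H(g,c)$.
Since $p_1=1$, we have $y_1=h^y(1,1)$.
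\end{proof}

\begin{theorem}\label{thm:universal}
Every rational polytope is equivalent to a generalized hive polytope.
More precisely, let $A$ be an integer $m\times n$ matrix, let $e\in\mathbb{Z}^m$, and let $s\ge 0$ be an integer.
Let $L\ge 1$ be an integer bounding the absolute values of the entries and of the column sums of $A$.
Then for every
\[r\ge n(2m+3)L+m+3\]
the polytope
\[\Pi=\{y\in\mathbb{R}^n\mid y\ge 0,\ Ay=e,\ y_1+\dots+y_n=s\}\]
is equivalent to a generalized hive polytope of size $r$, with $y_1$ corresponding to $h(1,1)$.
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_m$ be the rows of $A$.
Set $a_{m+1}=-(a_1+\dots+a_m)$ and $e_{m+1}=-(e_1+\dots+e_m)$.
Take $q=m+3$, $w_1=\mathbf{1}$, $b_1=s$, and
\[w_{i+1}=a_i+2iL\,\mathbf{1},\qquad b_{i+1}=e_i+2iLs\qquad(1\le i\le m+1).\]
Finally let $w_q=w_{q-1}$ and $b_q=b_{q-1}$.
The coordinates of $w_{i+1}$ lie between $(2i-1)L$ and $(2i+1)L$.
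So the vectors $w_j$ are non-decreasing, and $N\le n(2m+3)L$.

If $w_1\cdot y=s$, then $w_{i+1}\cdot y-b_{i+1}=a_i\cdot y-e_i$ for $1\le i\le m+1$.
These $m+1$ numbers add up to zero, so if all are non-negative, then all are zero.
Therefore Proposition~\ref{prop:blocks} applies, and its polytope is $\Pi$.

It remains to bring an arbitrary rational polytope $P$ to this form.
After an integer translation we may assume that $P=\{x\ge 0\mid Cx\le e\}$, with $C$ and $e$ integral.
Choose an integer $s\ge 0$ that bounds the coordinate sum of $(x,e-Cx)$ on $P$.
Append to $(x,e-Cx)$ one more coordinate, which makes the sum equal to $s$.
This is an equivalence between $P$ and a polytope $\Pi$ as above.
\end{proof}

\section{Consequences for saturation and toric ideals}\label{sec:consequences}

After Theorem~\ref{thm:main} one might hope that a fixed dilation, for instance by $2$, always produces a lattice point.
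This is not so.

\begin{corollary}\label{cor:factor}
Let $m\ge 1$ and $r\ge 4(m+3)^2$.
There is a non-empty generalized hive polytope $H(g,c)$ of size $r$ such that, for positive integers $k$, the polytope $H(kg,kc)$ contains a lattice point if and only if $2^m$ divides $k$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:universal} with $n=m+1$, $s=1$, $L=2$, and the $m$ equations
\[2y_1=1,\qquad 2y_{j+1}-y_j=0\quad(1\le j<m).\]
The required size is $4m^2+11m+9\le 4(m+3)^2$.
The polytope $\Pi$ is the single point $(2^{-1},2^{-2},\dots,2^{-m},2^{-m})$.
\end{proof}

\begin{corollary}\label{cor:NP}
Given $r$, $g$ and $c$, it is NP-complete to decide whether $H(g,c)$ contains a lattice point, even if all numbers are written in unary.
\end{corollary}

\begin{proof}
The problem is an instance of integer linear feasibility, which lies in NP \cite[Chapter 18]{schrijver}.
The exact cover problem is NP-complete \cite{karp}.
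It asks whether $Ay=\mathbf{1}$ has a non-negative integer solution, where $A$ is an $m\times n$ matrix of zeros and ones with no zero column.
Every such solution has coordinate sum at most $n$.
Append a zero column to $A$, and apply Theorem~\ref{thm:universal} with $s=n$ and $L=m$.
The construction is explicit, and $r$ and all entries of $g$ and $c$ are bounded by a polynomial in $m$ and $n$.
\end{proof}

Let $K$ be a field, and consider the polynomial ring over $K$ with one variable for each column of $M_r$.
The \emph{toric ideal} $\mathcal{I}_r$ of $M_r$ is spanned by the binomials $X^u-X^v$ with $M_ru=M_rv$.
It is homogeneous for the grading in which $X^u$ has multidegree $M_ru$.

\begin{corollary}\label{cor:toric}
Let $m\ge 1$ and $r\ge 4(m+3)^2$.
Then $\mathcal{I}_r$ is not generated by polynomials of degree less than $2^m$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:universal} with $n=m+3$, $s=2^{m+1}$, $L=2$, and the $m+1$ equations
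\[y_j-2y_{j+1}=0\quad(1\le j\le m),\qquad y_{m+1}+y_{m+2}=1.\]
The required size is $4m^2+23m+34\le 4(m+3)^2$.
The polytope $\Pi$ has exactly two lattice points, one with $y_1=0$ and one with $y_1=2^m$.
So for the resulting pair $(g,c)$ there are exactly two monomials $X^u$, $X^v$ of multidegree $(g,c)$.
The variable belonging to the entry $h(1,1)$ has exponent $0$ in $X^u$ and exponent $2^m$ in $X^v$.

Take any generating set of $\mathcal{I}_r$, and replace each generator by its multihomogeneous components; this does not increase the degrees.
The component of $\mathcal{I}_r$ of multidegree $(g,c)$ is spanned by $X^u-X^v$.
Hence $X^u-X^v$ is a scalar multiple of $X^wF$ for some generator $F$ and some monomial $X^w$.
As $X^w$ divides $X^u$, it does not involve the variable of $h(1,1)$.
Therefore $F$ has degree at least $2^m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{buch} A. S. Buch, The saturation conjecture (after A. Knutson and T. Tao), Enseign. Math. 46 (2000), 43--60.

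\bibitem{deloera-mcallister:GT} J. A. De Loera and T. B. McAllister, Vertices of Gelfand--Tsetlin polytopes, Discrete Comput. Geom. 32 (2004), 459--470.

\bibitem{deloera-mcallister} J. A. De Loera and T. B. McAllister, On the computation of Clebsch--Gordan coefficients and the dilation effect, Experiment. Math. 15 (2006), 7--19; arXiv:math/0501446.

\bibitem{deloera-onn} J. A. De Loera and S. Onn, All linear and integer programs are slim 3-way transportation programs, SIAM J. Optim. 17 (2006), 806--821.

\bibitem{derksen-weyman} H. Derksen and J. Weyman, On the Littlewood--Richardson polynomials, J. Algebra 255 (2002), 247--257.

\bibitem{domokos-joo} M. Domokos and D. Jo\'o, Low dimensional flow polytopes and their toric ideals, arXiv preprint, May 2021.

\bibitem{haase-paffenholz} C. Haase and A. Paffenholz, Quadratic Gr\"obner bases for smooth $3\times 3$ transportation polytopes, J. Algebraic Combin. 30 (2009), 477--489.

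\bibitem{haase-etal} C. Haase, A. Paffenholz, L. C. Piechnik and F. Santos, Existence of unimodular triangulations -- positive results, Mem. Amer. Math. Soc. 270 (2021), no. 1321; arXiv:1405.1687.

\bibitem{karp} R. M. Karp, Reducibility among combinatorial problems, in: Complexity of Computer Computations, Plenum, New York, 1972, 85--103.

\bibitem{knutson-tao} A. Knutson and T. Tao, The honeycomb model of $GL_n(\mathbb{C})$ tensor products I: proof of the saturation conjecture, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem{mulmuley-etal} K. D. Mulmuley, H. Narayanan and M. Sohoni, Geometric complexity theory III: on deciding nonvanishing of a Littlewood--Richardson coefficient, J. Algebraic Combin. 36 (2012), 103--110.

\bibitem{pak-vallejo} I. Pak and E. Vallejo, Combinatorics and geometry of Littlewood--Richardson cones, European J. Combin. 26 (2005), 995--1008.

\bibitem{rassart} E. Rassart, A polynomiality property for Littlewood--Richardson coefficients, J. Combin. Theory Ser. A 107 (2004), 161--179.

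\bibitem{schrijver} A. Schrijver, Theory of Linear and Integer Programming, Wiley, Chichester, 1986.

\end{thebibliography}

\end{document}
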